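\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tG}{\widetilde\Gamma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bicanonical map of ball quotients]{The bicanonical map of ball quotients and cube roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
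The bicanonical map of a smooth compact $2$-ball quotient with $\chi\ge 2$, arithmetic or not, is an embedding without trisecant lines if its lattice is defined over a field with no primitive cube root of unity, and in three further cases. On fake projective planes we prove analogous statements for the bicanonical bundle twisted by unitary flat bundles.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{ball quotient} we mean a surface $X=\BB/\Gamma$, where $\BB\subset\CC^2$ is the unit ball and $\Gamma\subset\PU(2,1)$ is a torsion free cocompact lattice. Its canonical class $K$ is ample and $K^2=9\chi$, where $\chi=\chi(\cO_X)$. The fake projective planes, classified in \cite{PY,CS}, are the ball quotients with $p_g=0$; they have $\chi=1$.

Catanese and Keum \cite[Theorem 1.1]{CK} proved that $2K$ is very ample for seven conjugate pairs of fake projective planes. This was already known for the three pairs with $21$ automorphisms \cite{K17,DD}. Explicit bicanonical models of a number of fake projective planes have since been found, see \cite{BM} and its references. Very ampleness for nearly all ball quotients is asserted in \cite{Ye}, but that proof is disputed in \cite[Section 6]{CK} and we do not use it. For $\chi\ge2$, as observed in \cite{CK}, Reider's theorem leaves one obstruction: a smooth curve of genus $2$ with self-intersection $0$. We call such a curve \emph{special}.

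Here the theorem of Catanese and Keum is extended to whole commensurability classes, with a stronger conclusion, and to flat twists of any rank. Recall that a vector bundle $E$ is \emph{$k$-very ample} if $H^0(E)\to H^0(E|_Z)$ is onto for every subscheme $Z$ of length at most $k+1$. A $2$-very ample line bundle gives an embedding without trisecant lines.

Put $\omega=e^{2\pi i/3}$. Let $\rho:\Gamma\to\PGL_3(\CC)$ be the inclusion and let $\tG\subset\SU(2,1)$ be the preimage of $\Gamma$. We say that $\Gamma$ is \emph{defined over} a field $\ell\subset\CC$ if $\sigma\circ\rho$ is conjugate to $\rho$ in $\PGL_3(\CC)$ for every $\sigma\in\mathrm{Aut}(\CC/\ell)$. By the Skolem--Noether theorem this holds when the elements of $\Gamma$ are represented in an $\ell$-form of the algebra $M_3(\CC)$.

\begin{theorem}\label{Main}
Let $X=\BB/\Gamma$ be a ball quotient with $\chi\ge2$. Assume one of the following.
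\begin{enumerate}
\item[(a)] $\Gamma$ is defined over a number field not containing $\omega$.
\item[(b)] A conjugate of $\tG$ lies in $\SL_3(R)$ for a subring $R\subset\CC$, and becomes reducible under a homomorphism from $R$ to a field of characteristic $\ne3$.
\item[(c)] $\Gamma$ lies in a lattice $\overline\Gamma$, possibly with torsion, such that $\BB/\overline\Gamma$ has Picard number $1$ and $4/\kappa\notin\ZZ$, where $\kappa=K^2/[\overline\Gamma:\Gamma]$.
\item[(d)] For some $\sigma\in\mathrm{Aut}(\CC)$ fixing $\omega$, the representation $\sigma\circ\rho$ is conjugate to some $\rho':\Gamma\to\PU(2,1)$, and there is a $\rho'$-equivariant holomorphic map $f:\BB\to\BB$ which is not an automorphism.
\end{enumerate}
Then the bicanonical map embeds $X$ into $\PP^{10\chi-1}$, and the image has no trisecant line.
\end{theorem}

Table \ref{tab} lists lattices to which the theorem applies, always with $\chi\ge2$. We write $\mathrm{DM}(\mu)$ for the Deligne--Mostow lattice with weights $\mu$ \cite{DM}; the three that appear are non-arithmetic.

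\begin{table}[ht]
\caption{Examples for Theorem \ref{Main}}\label{tab}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|p{9.6cm}|c|}
\hline
$\Gamma$ & Case\\ \hline\hline
commensurable with the group of a fake projective plane outside the classes $\mathcal C2$, $\mathcal C18$ & (a)\\ \hline
of finite index in the group of any fake projective plane & (c)\\ \hline
a congruence lattice attached to a division algebra & (c)\\ \hline
commensurable with $\mathrm{DM}((5,5,5,11,14)/20)$ & (a)\\ \hline
of finite index in $\mathrm{DM}((4,6,6,6,8)/15)$ or $\mathrm{DM}((7,9,9,9,14)/24)$ & (d)\\ \hline
\end{tabular}
\end{table}

Theorem \ref{Main} rests on the following non-existence result.

\begin{theorem}\label{main}
Under any of the hypotheses {\rm(a)--(d)}, $X$ contains no special curve. In cases {\rm(a)} and {\rm(b)} there is moreover a line bundle $L$ with $K\equiv3L$.
\end{theorem}

Here and below $\equiv$ is numerical equivalence. When $L$ exists and $\chi\ge3$, the smaller bundle $5L$ is already very ample (Theorem \ref{root}). For the fake projective planes themselves we prove the following, without using the classification.

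\begin{theorem}\label{flat}
Let $X$ be a fake projective plane and let $F$ be an irreducible unitary flat bundle of rank $r$.
\begin{enumerate}
\item If $r\ge2$, then $\cO_X(2K)\otimes F$ is $1$-very ample.
\item Suppose that $X$ has no curve of self-intersection $1$. Then $\cO_X(2K)\otimes F$ is $1$-very ample for all $r$, and $2$-very ample for $r\ge3$. Moreover, a subscheme of length $3$ is collinear in at most two of the embeddings given by $|2K+\tau|$, $\tau$ torsion.
\end{enumerate}
\end{theorem}

Part (2) applies to the six pairs covered by \cite[Theorem 1.2]{CK} and to the three pairs with $21$ automorphisms.

We do not prove that $2K$ is very ample on every ball quotient. Section \ref{rest} describes what is left.

\section{Preliminaries}

We use Reider's theorem \cite{Re} in the higher order form due to Beltrametti and Sommese.

\begin{theorem}[{\cite[Theorem 2.1]{BS}}]\label{BS}
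Let $A$ be a nef divisor on a smooth projective surface, with $A^2\ge4k+5$. If $K+A$ is not $k$-very ample, then there is an effective divisor $D$ with
$$AD-k-1\le D^2<AD/2<k+1.$$
\end{theorem}

Every curve on a ball quotient has geometric genus at least $2$, and a smooth totally geodesic curve $C$ of genus $g$ has $KC=3(g-1)$. A special curve has $KC=2$, so it is not totally geodesic.

\begin{lemma}\label{equiv}
For a ball quotient with $\chi\ge2$ the following are equivalent:
\begin{enumerate}
\item $2K$ is $2$-very ample;
\item $2K$ is very ample;
\item there is no special curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies (2). A line bundle of degree $4$ on a curve of genus $2$ is never very ample, so (2) implies (3).

Suppose that (1) fails. As $K^2\ge18$, Theorem \ref{BS} gives an effective $D$ such that $d=KD$ satisfies $d-3\le D^2<d/2$. By adjunction $D^2$ and $d$ have the same parity. Hence $D^2=d-2$ and $d\le3$.

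The case $d=3$, $D^2=1$ contradicts the index theorem. Further, $X$ has no irreducible curve $C$ with $KC=1$: from $p_a(C)\ge2$ we would get $C^2\ge1$, again against the index theorem. So $d=2$, and $D$ is reduced and irreducible with $D^2=0$ and $p_a(D)=2$. Its geometric genus is at least $2$, so it is smooth, hence special.
\end{proof}

Since $h^0(2K)=10\chi$, Theorem \ref{Main} follows from Lemma \ref{equiv} and Theorem \ref{main}.

\section{Proof of Theorem \ref{main}}

Let $\Lambda$ be the restriction to $\BB\subset\PP^2$ of the tautological line bundle. It is $\SU(2,1)$-equivariant, the centre $\mu_3$ acts on it by scalar multiplication, and $\Lambda^{\otimes3}\cong K_{\BB}$ equivariantly.

The link between lifting $\Gamma$ and dividing $K$ is well known, see \cite[Chapter 8]{Ko}. For most fake projective planes a lift to $\SU(2,1)$ was constructed in \cite[Section 10]{PY}. Case (a) extends that result to lattices which need not be arithmetic.

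\begin{proposition}\label{lift}
In cases {\rm(a)} and {\rm(b)} there is a line bundle $L$ on $X$ with $K\equiv3L$.
\end{proposition}

\begin{proof}
We first show that $\mu_3$ injects into the abelianization $\tG^{ab}$.

In case (a) choose $\sigma\in\mathrm{Aut}(\CC/\ell)$ with $\sigma(\omega)=\omega^2$. There is $g\in\mathrm{GL}_3(\CC)$ with
$$g\,\sigma(\gamma)\,g^{-1}=c(\gamma)\,\gamma\qquad(\gamma\in\tG)$$
for suitable scalars $c(\gamma)$. The map $c$ is a character of $\tG$, and $c(\omega I)=\omega\ne1$.

In case (b), a reducible representation of dimension $3$ has a subrepresentation or a quotient of dimension $1$. On it $\omega I$ acts by a root of $t^2+t+1$. This root is not $1$, because the characteristic is not $3$.

The group $\tG^{ab}$ is finitely generated, so $\mu_3$ injects into one of its finite quotients. Hence $\tG$ has a character $\psi$ of finite order with $\psi(\omega I)=\omega$. Twist the action of $\tG$ on $\Lambda$ by $\psi^{-1}$. The centre now acts trivially, so $\Lambda$ descends to a line bundle $L$ on $X$, and $K-3L$ is torsion.
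\end{proof}

In these two cases $KC$ is a multiple of $3$ for every curve $C$, so no curve is special. Case (c) follows from the next result, applied with $KC=2$.

\begin{proposition}\label{rho}
Let $\Gamma\subset\overline\Gamma$ be such that $\BB/\overline\Gamma$ has Picard number $1$, and put $\kappa=K^2/[\overline\Gamma:\Gamma]$. Then $(KC)^2/\kappa$ is an integer for every curve $C\subset X$.
\end{proposition}

\begin{proof}
Choose $\Gamma_1\subset\Gamma$ normal and of finite index in $\overline\Gamma$, and put
$$Y=\BB/\Gamma_1,\quad G=\overline\Gamma/\Gamma_1,\quad H=\Gamma/\Gamma_1,\quad e=|H|,\quad d=KC.$$
Let $C'$ be the pullback of $C$ to $Y$. Then $K_Y^2=|G|\kappa$ and $K_YC'=ed$. The divisor $\sum_{g\in G}gC'$ is $G$-invariant, so by hypothesis it is numerically a multiple of $K_Y$. Intersecting with $K_Y$ shows that the factor is $ed/\kappa$. Therefore
\begin{equation}\label{sum}
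\sum_{g\in G}C'\cdot gC'=e^2d^2/\kappa.
\end{equation}
The number $C'\cdot gC'$ depends only on the double coset $HgH$. This coset has $e^2/|H_g|$ elements, where $H_g=H\cap gHg^{-1}$. The group $H_g$ acts freely on $Y$ and preserves both $C'$ and $gC'$. Both divisors are thus pulled back from $Y/H_g$, and $|H_g|$ divides $C'\cdot gC'$. So each double coset contributes a multiple of $e^2$ to \eqref{sum}.
\end{proof}

Case (d) uses contracting maps between Galois conjugate representations. Such maps were studied for braid groups by McMullen \cite{McM}.

\begin{proposition}\label{contr}
In case {\rm(d)} there is no special curve.
\end{proposition}

\begin{proof}
Write $\rho'=g(\sigma\circ\rho)g^{-1}$. The homomorphism $\gamma\mapsto g\sigma(\gamma)g^{-1}$ sends $\tG$ into $\SU(2,1)$ and is the identity on $\mu_3$. It makes $f^*\Lambda$ a $\tG$-equivariant bundle, and $\mu_3$ acts trivially on $\Lambda\otimes f^*\Lambda^{-1}$. This bundle therefore descends to a line bundle $M$ on $X$.

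Let $\theta$ be the Chern form of the invariant metric on $\Lambda$; it is an invariant K\"ahler form on $\BB$. The classes of $K$ and $M$ are represented by $3\theta$ and $\theta-f^*\theta$. By the Schwarz--Pick lemma, $0\le f^*\theta\le\theta$. For a special curve $C$ we obtain
$$0\le MC\le KC/3=2/3.$$
As $MC$ is an integer, it vanishes. Hence $f^*\theta=\theta$ on the preimage of $C$ in $\BB$.

Let $t\mapsto c(t)$ parametrize a small disc in this preimage. The holomorphic curves $c$ and $f\circ c$ induce the same metric. By Calabi's rigidity theorem \cite{Ca}, two holomorphic immersions of a disc into $\BB$ with the same induced metric differ by an automorphism. So $f\circ c=h\circ c$ with $h\in\PU(2,1)$.

The map $u=h^{-1}\circ f$ fixes each point $c(t)$ and the tangent vector $c'(t)$. Moving $c(t)$ to the origin and using the equality case of the Schwarz lemma, we see that $u$ is the identity on the part of the line $c(t)+\CC c'(t)$ inside $\BB$. Since $C$ is not totally geodesic, $\det(c'',c')$ is not identically zero. The map $(t,s)\mapsto c(t)+sc'(t)$ has Jacobian $s\det(c'',c')$, so these tangent lines fill a nonempty open subset of $\BB$. Thus $u$ is the identity and $f=h$, contrary to the hypothesis.
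\end{proof}

This completes the proof of Theorems \ref{main} and \ref{Main}.

\begin{remark}
We justify Table \ref{tab}.

(1) Being defined over $\ell$ is a commensurability invariant. It clearly passes to subgroups. Conversely, suppose that $g\sigma(\gamma)g^{-1}=\gamma$ on a normal subgroup $\Gamma_1$ of finite index. For any $\gamma\in\Gamma$ the two sides induce the same automorphism of $\Gamma_1$. They coincide, because $\Gamma_1$ has trivial centralizer in $\PGL_3(\CC)$.

Among the fields $\ell$ attached to fake projective planes in \cite{PY}, only those of $\mathcal C2$ and $\mathcal C18$ contain $\omega$. The lattice in the fourth row is defined over $\QQ(e^{2\pi i/20})$.

(2) In the second row take for $\overline\Gamma$ the group of the plane, so that $\kappa=9$. In the third row take $\overline\Gamma=\Gamma$; the Picard number is $1$ by Blasius and Rogawski \cite{BR}.

(3) In the last row let $\sigma$ raise the $15$th roots of unity to the power $13$, respectively the $24$th roots of unity to the power $7$. It fixes $\omega$. The conjugate weights are $(7,3,3,3,14)/15$ and $(1,15,15,15,2)/24$, and again have sum $2$. Their period maps \cite{DM} give an equivariant holomorphic map to $\BB$ on the complement of a proper analytic subset of $\BB$. Being bounded, it extends to $f:\BB\to\BB$. The local monodromies for the collision of two equal weights differ, so $f$ is not an automorphism.
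\end{remark}

\section{Ball quotients with $K\equiv3L$}

This section applies in cases (a) and (b), and to all \'etale covers of fake projective planes. For $\chi=1$, a very ample bundle numerically equivalent to $5L$ was found on one pair of planes by Borisov and Lihn \cite{BL}, by explicit computation.

\begin{theorem}\label{root}
Let $X$ be a ball quotient with $K\equiv3L$ and $\chi\ge2$.
\begin{enumerate}
\item If $(k+1)^2\chi\ge4k+5$, every line bundle numerically equivalent to $(k+4)L$ is $k$-very ample. In particular, for $\chi\ge3$ the system $|5L|$ embeds $X$ into $\PP^{6\chi-1}$.
\item If $\chi\ge3$, then $2K$ is $3$-very ample if and only if $X$ has no smooth curve of genus $2$ with self-intersection $-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $L^2=\chi$ and $h^0(5L)=6\chi$.

(1) Otherwise Theorem \ref{BS}, with $A\equiv(k+1)L$, gives an effective $D$ such that $d=LD$ satisfies
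$$(k+1)(d-1)\le D^2<(k+1)d/2.$$
This forces $d=1$ and $D^2\ge0$. As $KD=3$, the number $D^2$ is odd, so $D^2\ge1$. The index theorem now gives $\chi\le1$, a contradiction.

(2) If $2K$ is not $3$-very ample, there is an effective $D$ with $KD-4\le D^2<KD/2<4$. Divisibility by $3$ and parity leave
$$(KD,D^2)=(3,-1),\quad(3,1),\quad(6,2).$$
Since $K^2\ge27$, the index theorem excludes the last two. In the first case $LD=1$, so $D$ is reduced and irreducible. It has arithmetic genus $2$ and is therefore smooth.

Conversely, on such a curve $D$ the bundle $2K|_D$ is nonspecial of degree $6$. Choose $Z$ in the system $|\,2K|_D-K_D|$ of degree $4$. Then $H^1(2K|_D-Z)\ne0$, so $Z$ does not impose independent conditions on $|2K|$.
\end{proof}

\section{Fake projective planes}

Let $X$ be a fake projective plane. Every divisor is numerically an integral multiple of an ample class $L$, with $L^2=1$ and $K\equiv3L$. Degrees and slopes are taken with respect to $L$. An irreducible unitary flat bundle is stable, and its rational Chern classes vanish. We apply Reider's method to an extension of higher rank.

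\begin{proposition}\label{rank}
Let $Z\subset X$ have length $d\le3$. Let $F_1,\dots,F_m$, $m\ge1$, be pairwise non-isomorphic irreducible unitary flat bundles of total rank $r$. Assume that none of the maps $H^0(F_i(2K))\to H^0(F_i(2K)|_Z)$ is onto. Then one of the following holds:
\begin{enumerate}
\item $d=3$ and $r\le2$;
\item $X$ has a curve of self-intersection $1$, and $d=3$ or $r=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By assumption $H^1(\cI_Z\otimes F_i(2K))\ne0$. Serre duality gives nonzero classes $e_i\in\mathrm{Ext}^1(\cI_Z(K),F_i^\vee)$. With $V=\bigoplus F_i^\vee$ they define an extension
$$0\to V\to\cE\to\cI_Z(K)\to0.$$
The sheaf $\cE$ is torsion free, of rank $r+1$ and degree $3$, and $2\,\mathrm{ch}_2(\cE)=9-2d$. Let its Harder--Narasimhan factors have ranks $r_1,\dots,r_s$ and degrees $g_1,\dots,g_s$, in order of decreasing slope.

We claim that all $g_j$ are positive. Let $\cQ$ be the last factor. Its slope is at most $3/2$, so it is not $\cI_Z(K)$, and hence the map $V\to\cQ$ is nonzero. Semistability gives $g_s\ge0$.

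Suppose that $g_s=0$. Then the image $V'$ of $V$ in $\cQ$ has degree $0$. The kernel is a saturated subsheaf of degree $0$ of $V$, hence a sum of some of the $F_i^\vee$, and $V'$ is the sum of the others. The sheaf $\cQ/V'$ is a quotient of $\cI_Z(K)$ of degree $0$, so it has finite length. As $V'$ is locally free and $\cQ$ is torsion free, $\cQ=V'$. Thus the projection $V\to V'$ extends to $\cE$, which means that some $e_i$ vanishes. This contradiction proves the claim.

Bogomolov's inequality, applied to each factor, gives
\begin{equation}\label{bog}
3\le 9-2d\le\sum_j g_j^2/r_j,\qquad \sum_j g_j=3.
\end{equation}
There are four possible sequences of degrees.
\begin{itemize}
\item For $(3)$ the sum is $9/(r+1)$. This forces $d=3$ and $r\le2$.
\item For $(1,1,1)$ we have $r_1<r_2<r_3$, and the sum is at most $11/6$.
\item For $(1,2)$ we have $r_2>2r_1$, and the sum is at most $7/3$.
\item For $(2,1)$ we have $2r_2>r_1$. If $r_1\ge2$, the sum is at most $5/2$.
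\end{itemize}
So either (1) holds, or the degrees are $(2,1)$ with $r_1=1$ and $r_2=r$. In the latter case \eqref{bog} reads $9-2d\le4+1/r$, whence $d=3$ or $r=1$. The first factor has positive degree, so it is not contained in $V$, and it maps nontrivially to $\cO_X(K)$. It has rank $1$ and degree $2$, so the induced map on its double dual vanishes along a curve numerically equivalent to $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Take $m=1$ in Proposition \ref{rank}. A failure with $d\le2$ requires both $r=1$ and a curve of self-intersection $1$. If there is no such curve, a failure with $d=3$ requires $r\le2$. For the last assertion, apply the proposition to three distinct torsion line bundles.
\end{proof}

\begin{remark}
One cannot expect $2$-very ampleness of $2K$ on all ball quotients with $\chi=1$. The Albanese fibres of the Cartwright--Steger surface are reduced \cite{CKY}, so its holomorphic $1$-form vanishes on a scheme $Z$ of length $c_2=3$. The Koszul sequence $0\to\cO_X\to\Omega^1_X\to\cI_Z(K)\to0$ does not split. Hence $H^1(\cI_Z(2K))\ne0$ while $H^1(2K)=0$, and $Z$ fails to impose independent conditions on $|2K|$.
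\end{remark}

\section{Remarks on the remaining cases}\label{rest}

By Theorem \ref{Main}, a ball quotient with $\chi\ge2$ whose bicanonical map is not an embedding violates all of (a)--(d). In particular, every number field over which its lattice is defined contains $\omega$. Its special curves are restricted as follows.

\begin{proposition}
A ball quotient with $\chi\ge2$ has finitely many special curves. Either there are at most two, or all of them are supports of multiple fibres of one fibration.
\end{proposition}

\begin{proof}
Let $C\ne C'$ be special. The index theorem gives $2CC'=(C+C')^2\le16/K^2<1$, so the two curves are disjoint. Then $(C-C')^2=K(C-C')=0$, whence $C\equiv C'$.

By \cite[Theorem 2.1]{To}, three disjoint connected effective divisors with proportional classes are rational multiples of fibres of a fibration. If there are three special curves, it follows that every special curve is the support of a fibre, always with the same multiplicity $m$. A minimal surface of general type with a genus $2$ fibration has $K^2\le8\chi$ \cite{Xi}. Therefore $m\ge2$, and there are finitely many such fibres.
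\end{proof}

We know no ball quotient containing a special curve, and we have not been able to exclude such curves in general. We also leave open whether the untwisted bicanonical model of a fake projective plane can have a trisecant line.

\end{document}
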